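\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title[The GKM graph determines the GW invariants]
{A short proof that the GKM graph determines the equivariant
Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes and Muratore showed that the equivariant Gromov--Witten invariants
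of an algebraic or Hamiltonian GKM space are determined by its GKM graph.
We deduce this, in every genus, from the localization formula and the
identity $\Gamma(z+1)=z\Gamma(z)$. A single application of this identity
proves independence of the connection and gives a closed formula in which
no connection occurs. We also shorten the proofs of their two principal
applications, which concern Calabi--Yau bundles over the projective line
and smooth Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

A GKM space \cite{GKM98} is a manifold with a torus action whose fixed
points and invariant spheres form a finite graph. Labelled with the tangent
weights, this \emph{GKM graph} determines the equivariant cohomology of the
space.

Virtual localization writes the equivariant Gromov--Witten invariants as
sums over graphs mapping to the GKM graph \cite{LS17,Hir23}. These sums
involve two further data: the homology classes of the invariant spheres,
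and the splittings of their normal bundles. The splittings are recorded by
a \emph{connection} on the graph, and in general they cannot be recovered
from the graph \cite{KSZ26}.

The aim of this note is to simplify the proof of the main theorem of Holmes
and Muratore \cite[Theorem~1.1]{HM25}, according to which the graph is
nevertheless enough.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
In every genus, the equivariant Gromov--Witten invariants of an algebraic
or Hamiltonian GKM space are given by an explicit formula in its GKM graph.
The formula involves no connection.
\end{thm}

We also treat the other two results highlighted in \cite{HM25}.

\begin{thm}[Theorem~\ref{thm:local}, Corollary~\ref{cor:BPS}]\label{thm:B}
Let $k\ge1$, and let $X_k$ be the total space of
$\OO_{\PP^1}(k-1)\oplus\OO_{\PP^1}(-k-1)$, with a GKM action such that
$c_1^T(T_{X_k})=0$. Its genus zero invariant of degree $d$ is
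\[
\frac{(-1)^{d(k+1)-1}}{d^3k^2}\binom{k^2d}{d}.
\]
The corresponding BPS number is $D(d,d,k+1)/(d(k+1))$, where $D(d,d,m)$
denotes the Donaldson--Thomas invariant of the $m$-Kronecker quiver in
dimension $(d,d)$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:Schubert}]\label{thm:C}
Some smooth Schubert variety carries a non-equivariant quantum product with
infinitely many non-zero $q$-terms.
\end{thm}

The only earlier proof of Theorem~\ref{thm:A} known to us is that of
\cite{HM25}; see \cite{HM26,Hol26} for later uses of the theorem. That
proof has three parts. First, the factor attached to an edge is converted
into a virtual character, rewritten by a fixed point formula, and converted
back using linear independence of characters \cite[Theorem~3.6]{HM25}.
Second, an expression without connection is built by partitioning the
weights into congruence classes and counting weights on either side of each
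point of a lattice \cite[\S3.5]{HM25}. Third, the relations among the curve
classes are derived from the cycles of the graph
\cite[Proposition~2.34]{HM25}.

We replace the first two parts by one identity, Equation~\eqref{eq:key}. It
writes the contribution of a normal line bundle, up to an evident power, as
a function of its weight at one end of the edge divided by a function of
its weight at the other end. A product of fractions does not depend on how
numerators are matched with denominators, and a connection is precisely
such a matching. Of the third part we keep only the opening step, because a
test for equality of curve classes is all that is needed.

The identity itself is classical, and we do not claim the use of Gamma
functions for edge factors as new. It is familiar in the toric Calabi--Yau
setting (see for example \cite{Ros11,Sch26}), and Milanov \cite{Mil26}
relates the localization recursion of a projective GKM manifold to its
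Gamma class in order to cancel poles. Our point is that the identity
already proves Theorem~\ref{thm:A}. It is a multiplicative counterpart of
the character identity in \cite{HM25}.

The formula in Theorem~\ref{thm:B} appears in
\cite[Equation~(4.53)]{CGMPS07}. It was proved by logarithmic degeneration
in \cite{vGNS}, and by localization in \cite{HM25}. We retain from
\cite{HM25} the reduction to star-shaped trees, a device that goes back to
Manin \cite{Man95}. We then sum the stars directly by Lagrange inversion.
This removes the partition identity \cite[Lemma~5.7]{HM25} and the separate
case $k=1$, and it covers all three linearizations of
\cite[Theorem~5.5]{HM25} at once. For Theorem~\ref{thm:C} we use the
variety of \cite[Proposition~5.24]{HM25}, but we do not need to compute its
GKM graph.

Section~\ref{sec:GKM} fixes notation and deals with curve classes.
Section~\ref{sec:GW} states the localization formula and proves
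Theorem~\ref{thm:A}. Section~\ref{sec:app} contains the two applications.
No result proved in \cite{HM25} is used.

\section{GKM theory}\label{sec:GKM}

\subsection{GKM spaces and their graphs}

Let $X$ be either a smooth quasi-projective variety with an action of a
complex torus $T$, or a compact connected symplectic manifold with a
Hamiltonian action of a compact torus $T$ and an invariant compatible
almost complex structure. These are the two settings in which the
invariants of \cite{HM25} are defined. Put $m=\dim_\CC X$.

\begin{defn}
We call $X$ an (algebraic or Hamiltonian) \emph{GKM space} if $X^T$ is
finite and non-empty, and no two tangent weights at the same fixed point
are linearly dependent.
\end{defn}

The GKM graph $G$ has vertex set $V(G)=X^T$, and one edge
$e=\{p,q\}\in E(G)$ for each invariant sphere $C_e$ joining fixed points
$p$ and $q$. Each vertex $p$ is labelled with the set $W_p$ of the $m$
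weights of $T_pX$, and each flag $(e,p)$ with the weight
$\alpha(e,p)\in W_p$ of $T_pC_e$. Thus $\alpha(e,q)=-\alpha(e,p)$. We write
\[
\alpha(p):=\prod_{w\in W_p}w,\qquad
W_{e,p}:=W_p\setminus\{\alpha(e,p)\}.
\]

\subsection{Equivariant cohomology}

We use two standard properties.
\begin{itemize}
\item[(A)] The group $H_2(X;\ZZ)$ is torsion-free, and
$H^2_T(X;\QQ)\to H^2(X;\QQ)$ is surjective.
\item[(B)] Restriction to $X^T$ identifies $H_T^*(X;\QQ)$ with the ring
$H^*(G)$ of tuples $(f_p)_{p\in V(G)}$ in $H_T^*(\mathrm{pt};\QQ)$ such that
$\alpha(e,p)$ divides $f_p-f_q$ for every edge $e=\{p,q\}$.
\end{itemize}
For compact $X$, property (A) holds because a generic component of the
moment map is a Morse function with even indices (see also
\cite[Proposition~5.8]{Kir84}), and (B) is \cite[Theorem~1.2.2]{GKM98}.
Both pass to total spaces of vector bundles. For other non-compact $X$ we
take them as standing assumptions, as they are in \cite[\S2]{HM25}. They
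serve only to express insertions and curve classes in terms of $G$.

\subsection{Connections}

\begin{defn}
A \emph{compatible connection} assigns to each edge $e=\{p,q\}$ a bijection
$W_{e,p}\to W_{e,q}$, $w\mapsto w'$, such that
\begin{equation}\label{eq:conn}
w'=w-a_w\,\alpha(e,p)\qquad\text{with }a_w\in\ZZ.
\end{equation}
\end{defn}

The space $X$ induces such a connection. Indeed, the normal bundle of $C_e$
splits into equivariant line bundles, and a summand of degree $a_w$ with
weight $w$ at $p$ has weight $w'$ at $q$. Summing \eqref{eq:conn} shows
that the \emph{Chern number}
\begin{equation}\label{eq:chern}
\mathcal{C}_1(e):=\frac{\sum_{w\in W_p}w-\sum_{w\in W_q}w}{\alpha(e,p)}
\end{equation}
equals $2+\sum_{w\in W_{e,p}}a_w$ for every compatible connection.

\subsection{Curve classes}

For $f\in H^2(G)$ and $e=\{p,q\}$, put
\[
\langle f,e\rangle:=\frac{f_p-f_q}{\alpha(e,p)}\in\QQ.
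\]

\begin{lem}\label{lem:classes}
Given integers $n_e$, we have $\sum_e n_e[C_e]=0$ in $H_2(X;\ZZ)$ if and
only if $\sum_e n_e\langle f,e\rangle=0$ for all $f\in H^2(G)$. Moreover,
some $f\in H^2(G)$ is positive on all edges.
\end{lem}

\begin{proof}
By (A), a class in $H_2(X;\ZZ)$ vanishes exactly when it pairs to zero with
$H_T^2(X;\QQ)$. This space is $H^2(G)$ by (B), and
$\int_{C_e}f=\langle f,e\rangle$ by localization on $C_e$. For the last
claim, lift a rational class close to the symplectic or K\"ahler class.
\end{proof}

\section{Gromov--Witten invariants}\label{sec:GW}

\subsection{Localization formula}

For $\gamma_1,\dots,\gamma_n\in H_T^*(X;\QQ)$, the invariant
$GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)$ is the equivariant integral
of $\prod_i\mathrm{ev}_i^*\gamma_i$ over
$[\Mbar_{g,n}(X,\beta)]^{\mathrm{vir}}$. In the non-compact case it is
defined by virtual localization \cite[\S3.5.2]{LS17}, and in the
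Hamiltonian case by global Kuranishi charts \cite{Hir23}.

A \emph{decorated graph} of type $(g,n,\beta)$ consists of:
\begin{itemize}
\item a finite connected graph $\Delta$ with a map of graphs
$\Delta\to G$, written $v\mapsto\bar v$ and $e\mapsto\bar e$;
\item degrees $d_e\ge1$ with $\sum_e d_e[C_{\bar e}]=\beta$;
\item genera $g_v\ge0$ with $b_1(\Delta)+\sum_v g_v=g$;
\item a decomposition $\{1,\dots,n\}=\bigsqcup_v S_v$.
\end{itemize}
Put $u_{e,v}:=\alpha(\bar e,\bar v)/d_e$. The \emph{vertex factor} is
\[
I_v:=\alpha(\bar v)^{\val(v)-1}\prod_{i\in S_v}\gamma_i|_{\bar v}
\int_{\Mbar_{g_v,\val(v)+|S_v|}}
\frac{\prod_{w\in W_{\bar v}}\sum_{j=0}^{g_v}(-1)^j\lambda_jw^{g_v-j}}
{\prod_{e\ni v}(u_{e,v}-\psi_e)},
\]
where $\lambda_j$ and $\psi_e$ are the Hodge and cotangent classes. For
$g_v=0$ the integral is
\begin{equation}\label{eq:vertex}
\prod_{e\ni v}u_{e,v}^{-1}\cdot
\Bigl(\sum_{e\ni v}u_{e,v}^{-1}\Bigr)^{\val(v)+|S_v|-3},
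\end{equation}
and this is its definition when the moduli space is unstable.

For an edge $e=\{p,q\}$ of $G$ and $d\ge1$, put $u:=\alpha(e,p)/d$. The
\emph{edge factor} is
\begin{equation}\label{eq:h}
h(e,d):=\frac{(-1)^d}{(d!)^2u^{2d}}\prod_{w\in W_{e,p}}b(u,w,da_w),
\end{equation}
where the $a_w$ come from the connection induced by $X$, and
\[
b(u,w,a):=
\begin{cases}
\prod_{j=0}^{a}(w-ju)^{-1}&\text{if }a\ge0,\\[2pt]
\prod_{j=1}^{-a-1}(w+ju)&\text{if }a<0.
\end{cases}
\]
The following formula is also the starting point of \cite{HM25}.

\begin{thm}[{\cite[Theorem~4.7]{LS17}, \cite[Theorem~1.4]{Hir23}}]
\label{thm:loc}
For an algebraic or Hamiltonian GKM space,
\begin{equation}\label{eq:loc}
GW^{X,\beta}_{g,n}(\gamma_1,\dots,\gamma_n)
=\sum_\Delta\frac1{|\mathrm{Aut}\,\Delta|}
\prod_{e\in E(\Delta)}\frac{h(\bar e,d_e)}{d_e}\prod_{v\in V(\Delta)}I_v,
\end{equation}
where $\Delta$ runs over the isomorphism classes of decorated graphs of
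type $(g,n,\beta)$.
\end{thm}

\subsection{Independence of the connection}

Let $\Gamma$ be Euler's Gamma function.

\begin{prop}\label{prop:gamma}
Whichever compatible connection is used in \eqref{eq:h}, we have
\begin{equation}\label{eq:gamma}
h(e,d)=\frac{(-1)^d}{(d!)^2\,u^{d\,\mathcal{C}_1(e)+m-1}}\cdot
\frac{\prod_{w\in W_{e,q}}\Gamma(w/u)}{\prod_{w\in W_{e,p}}\Gamma(1+w/u)},
\qquad u=\frac{\alpha(e,p)}{d}.
\end{equation}
\end{prop}

\begin{proof}
By the GKM condition no ratio $w/u$ is constant, so each Gamma factor is a
non-zero meromorphic function of the equivariant parameters on $\{u\ne0\}$.
From $\Gamma(z+1)=z\Gamma(z)$ we get, for every integer $a$,
\begin{equation}\label{eq:key}
b(u,w,a)=u^{-a-1}\,\frac{\Gamma(w/u-a)}{\Gamma(1+w/u)}.
\end{equation}
For $a=da_w$ the numerator is $\Gamma(w'/u)$, by \eqref{eq:conn}. Now
multiply over $w\in W_{e,p}$. The weights $w'$ run through $W_{e,q}$, and
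the total power of $u^{-1}$ in \eqref{eq:h} is
$2d+\sum_w(da_w+1)=d\,\mathcal{C}_1(e)+m-1$.
\end{proof}

\begin{thm}\label{thm:main}
Equations \eqref{eq:loc} and \eqref{eq:gamma} compute all equivariant
Gromov--Witten invariants of an algebraic or Hamiltonian GKM space from its
GKM graph alone. Each summand of \eqref{eq:loc} is unchanged if the induced
connection is replaced by any compatible one.
\end{thm}

\begin{proof}
Lemma~\ref{lem:classes} decides from $G$ which decorated graphs have the
same class. An element of $H^2(G)$ that is positive on all edges bounds
their degrees, so they can be listed. The vertex factors involve only $G$
and the insertions $\gamma_i\in H^*(G)$. The edge factors involve only $G$,
by \eqref{eq:chern} and Proposition~\ref{prop:gamma}.
\end{proof}

\begin{rem}
No values of $\Gamma$ have to be computed. One obtains $h(e,d)$ as a
rational function by cancelling, in any order, Gamma factors of the
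numerator and denominator whose arguments differ by an integer. Descendant
insertions change only the vertex factors \cite[Theorem~4.7]{LS17}, so the
same proof covers them.
\end{rem}

\section{Applications and examples}\label{sec:app}

\subsection{Calabi--Yau bundles over \texorpdfstring{$\PP^1$}{P1}}

Let $k\ge1$, and let $X_k$ be the total space of
$\OO_{\PP^1}(k-1)\oplus\OO_{\PP^1}(-k-1)$ with a GKM linearization. Its
graph has a single edge $e=\{p,q\}$. Listing the base direction first, the
weights are
\[
W_p=\{t_1,\,t_2,\,t_3\},\qquad
W_q=\{-t_1,\ t_2-(k-1)t_1,\ t_3+(k+1)t_1\}.
\]
Write $N_d:=GW_{0,0}^{X_k,d[C_e]}$. The condition $c_1^T(T_{X_k})=0$ is
case (1) below.

\begin{thm}\label{thm:local}
Let $d\ge1$.
\begin{enumerate}
\item If $t_3=-t_1-t_2$, then
\[
N_d=\frac{(-1)^{d(k+1)-1}}{d^3}\binom{k^2d-1}{d-1}
=\frac{(-1)^{d(k+1)-1}}{d^3k^2}\binom{k^2d}{d}.
\]
\item If $t_3=t_2-kt_1$, then $N_d=1/d^3$.
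\item If $k=1$ and $t_3=yt_2-t_1$ with $y\in\ZZ\setminus\{0\}$, then
$N_d=y/d^3$.
\end{enumerate}
\end{thm}

We use Lagrange inversion \cite[\S5.4]{Sta99} in the following form. If
$z\in x\QQ[[x]]$ is defined by $z=x(1+z)^k$, then for every power series
$F$ and every $n\ge1$,
\begin{equation}\label{eq:lagrange}
[x^n]F(z)=\frac1n\,[z^{n-1}]\,F'(z)(1+z)^{kn}.
\end{equation}

\begin{proof}
Since $N_d$ is homogeneous of degree zero, we may put $t_1=1$ and $t_2=s$.
Let $A$ be the value of $\alpha(q)$ at $s=0$, and define
$c,\varepsilon,\sigma$ by the table
\[
\begin{array}{c|cccc|cc}
\text{case}&t_3&c&\varepsilon&\sigma&A&k-cA\\\hline
(1)&-1-s&-1&(-1)^{k+1}&s&k(k-1)&k^2\\
(2)&s-k&1&1&s&k-1&1\\
(3)&ys-1&y&1&ys&0&1
\end{array}
\]
All three claims then read
\begin{equation}\label{eq:goal}
N_d=\frac{c\,\varepsilon^d}{d^3}\binom{(k-cA)d-1}{d-1}.
\end{equation}

\emph{The invariant does not depend on $s$.} For an edge of degree $n$, the
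product of the two $b$-factors is
\begin{equation}\label{eq:bb}
\frac{\prod_{j=1}^{n(k+1)-1}(t_3+j/n)}{\prod_{i=n-nk}^{0}(s+i/n)}
=c\,\varepsilon^n\prod_{j=1}^{n-1}
\Bigl(\sigma+\frac jn\Bigr)\Bigl(\sigma-k+\frac jn\Bigr).
\end{equation}
Indeed, the factors of the numerator are $\sigma+i/n$ for $-nk<i<n$, each
with a minus sign in case (1). By \eqref{eq:vertex} and \eqref{eq:bb},
every summand of \eqref{eq:loc} is a polynomial in $s$.

On the other hand, let $M=\Mbar_{0,0}(\PP^1,d)$, which is smooth and proper
of dimension $2d-2$, with universal curve $\pi$ and universal map $f$. All
$T$-fixed stable maps lie in the zero section, so $N_d$ is the localization
sum for
\[
\int^T_M\frac{e_T(R^1\pi_*f^*\OO(-k-1))}{e_T(\pi_*f^*\OO(k-1))}.
\]
We may take $T=\CC^\times\times\CC^\times$ with characters $t_1,t_2$. The
second factor acts trivially on $M$ and scales the two bundles with weights
$ct_2$ and $t_2$. Their ranks differ by $2d-2$. Hence the integrand expands
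at $t_2=\infty$ as $\sum_{i\ge0}\eta_i\,t_2^{2d-2-i}$ with
$\eta_i\in H^{2i}_{\CC^\times}(M;\QQ)$. The terms with $i<2d-2$ integrate
to zero for degree reasons. So the polynomial $N_d(s)$ is bounded, and
therefore constant.

\emph{Evaluation at $s=0$.} Put $L(x):=\log(1+z)$. Equations \eqref{eq:h},
\eqref{eq:bb} and \eqref{eq:lagrange} give
\[
\frac{h(e,n)}{n}=-\frac{c\,\varepsilon^n}{n}\binom{kn-1}{n-1}
=-c\,\varepsilon^n\,[x^n]L.
\]
As $\alpha(p)=0$, a tree contributes only if all its vertices over $p$ are
leaves, that is, if it is a star centred over $q$. Let its degrees be
$n_1,\dots,n_\ell$. By \eqref{eq:vertex}, the leaves contribute
$\prod_i n_i^{-1}$ and the centre contributes
$A^{\ell-1}(-d)^{\ell-3}\prod_i(-n_i)$. The product of these is
$-A^{\ell-1}d^{\ell-3}$. Summing over stars with weight $1/|\mathrm{Aut}|$
is the same as summing over ordered tuples with weight $1/\ell!$. Hence
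\[
N_d=\frac{c\,\varepsilon^d}{d^2}\,[x^d]F(z),\qquad
F(z):=\sum_{\ell\ge1}\frac{(-cAd)^{\ell-1}}{\ell!}\log^\ell(1+z).
\]
Since $F'(z)=(1+z)^{-cAd-1}$, Equation~\eqref{eq:lagrange} gives
\eqref{eq:goal}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} explains case (2). There the normal weights at $q$
are $t_2+t_1$ and $t_3+t_1$. Thus $X_k$ has the same GKM graph as
$\OO(-1)\oplus\OO(-1)$, whose invariants are $1/d^3$ by \cite{Man95},
although the induced connections differ.
\end{rem}

\subsubsection{BPS invariants}

These are the numbers $n_d$ defined by $d^3N_d=\sum_{j\mid d}j^3n_j$.

\begin{cor}\label{cor:BPS}
In case \textup{(1)}, we have $d(k+1)\,n_d=D(d,d,k+1)$.
\end{cor}

\begin{proof}
M\"obius inversion gives
\[
n_d=\frac1{d^3}\sum_{j\mid d}\mu(d/j)(-1)^{(k+1)j+1}\binom{k^2j-1}{j-1}.
\]
For $k\ge2$, Reineke \cite[Theorem~5.2; Theorem~6.4 on arXiv]{Rei11} proved
\[
D(d,d,k+1)=\frac1{(k-1)d^2}\sum_{j\mid d}\mu(d/j)(-1)^{(k+1)j+1}
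\binom{k^2j-1}{j}.
\]
The claim follows from $\binom{k^2j-1}{j}=(k^2-1)\binom{k^2j-1}{j-1}$. For
$k=1$ we get $n_1=-1$ and $n_d=0$ for $d>1$. This matches the values
$D(1,1,2)=-2$ and $D(d,d,2)=0$ for $d>1$ \cite[\S1.4]{KS08}.
\end{proof}

\subsection{Smooth Schubert varieties}

Fix a complete flag $F_\bullet$ in $\CC^4$, and consider the Schubert
variety of complete flags
\[
X=\{V_1\subset V_2\subset V_3\subset\CC^4:\ F_1\subset V_2\subset F_3\}.
\]
It is a $\PP^1\times\PP^1$-bundle over $\PP(F_3/F_1)$, hence a smooth
threefold.

\begin{thm}\label{thm:Schubert}
For $H=c_1(V_2^\vee)\in H^2(X)$, the quantum product $H\ast H$ has
infinitely many non-zero $q$-terms.
\end{thm}

\begin{proof}
If $V_1\neq F_1$ then $V_2=V_1+F_1$, and if $V_3\ne F_3$ then
$V_2=V_3\cap F_3$. So the only positive-dimensional fibre of
$(V_1,V_3)\colon X\to\PP^3\times(\PP^3)^\vee$ is the line
$C=\{V_1=F_1,\ V_3=F_3\}$. A stable map of class $d[C]$ with $d\ge1$ is
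contracted by this morphism, and therefore lands in $C$. The normal bundle
of $C$ is
\[
\mathrm{Hom}(F_1,V_2/F_1)\oplus\mathrm{Hom}(F_3/V_2,\CC^4/F_3)
\cong\OO(-1)\oplus\OO(-1).
\]
The multiple cover formula \cite{Man95} thus gives
$GW^{X,d[C]}_{0,0}=1/d^3$. Since $\int_CH=1$, the divisor axiom gives
$GW_{0,3}^{X,d[C]}(H,H,H)=1$. Hence $q^{d[C]}$ occurs in $H\ast H$ for all
$d\ge1$.
\end{proof}

\begin{thebibliography}{CGMPS07}

\bibitem[CGMPS07]{CGMPS07}
N.~Caporaso, L.~Griguolo, M.~Mari\~no, S.~Pasquetti, and D.~Seminara,
\emph{Phase transitions, double-scaling limit, and topological strings},
Phys. Rev. D \textbf{75} (2007), 046004.

\bibitem[vGNS]{vGNS}
M.~van Garrel, N.~Nabijou, and Y.~Schuler,
\emph{Gromov--Witten theory of bicyclic pairs}, arXiv:2310.06058.

\bibitem[GKM98]{GKM98}
M.~Goresky, R.~Kottwitz, and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization
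theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[Hir23]{Hir23}
A.~Hirschi, \emph{Properties of Gromov--Witten invariants defined via
global Kuranishi charts}, arXiv:2312.03625.

\bibitem[Hol26]{Hol26}
D.~Holmes, \emph{Hamiltonian GKM spaces via Gromov--Witten theory},
arXiv:2611.14020.

\bibitem[HM25]{HM25}
D.~Holmes and G.~Muratore, \emph{Computations in equivariant
Gromov--Witten theory of GKM spaces}, arXiv:2509.07562.

\bibitem[HM26]{HM26}
D.~Holmes and G.~Muratore, \emph{Effective Gromov--Witten computations for
GKM spaces and a semisimple application}, arXiv:2610.37273.

\bibitem[Kir84]{Kir84}
F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[KSZ26]{KSZ26}
P.~Konstantis, S.~Sabatini, and L.~Zoller, \emph{Finiteness and boundedness
of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

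\bibitem[KS08]{KS08}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic
Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[LS17]{LS17}
C.-C.~M.~Liu and A.~Sheshmani, \emph{Equivariant Gromov--Witten invariants
of algebraic GKM manifolds}, SIGMA \textbf{13} (2017), 048.

\bibitem[Man95]{Man95}
Yu.~I.~Manin, \emph{Generating functions in algebraic geometry and sums
over trees}, The moduli space of curves, Progr. Math. 129, Birkh\"auser,
1995, 401--417.

\bibitem[Mil26]{Mil26}
T.~Milanov, \emph{Convergence of the big J-function of a GKM manifold},
arXiv:2611.23650.

\bibitem[Rei11]{Rei11}
M.~Reineke, \emph{Cohomology of quiver moduli, functional equations, and
integrality of Donaldson--Thomas type invariants}, Compos. Math.
\textbf{147} (2011), 943--964; arXiv:0903.0261.

\bibitem[Ros11]{Ros11}
D.~Ross, \emph{Localization and gluing of orbifold amplitudes: the
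Gromov--Witten orbifold vertex}, arXiv:1109.5995.

\bibitem[Sch26]{Sch26}
Y.~Schuler, \emph{Gromov--Witten invariants and membrane indices of
fivefolds via the topological vertex}, arXiv:2603.24256.

\bibitem[Sta99]{Sta99}
R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 2}, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
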